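# Multipoint weight distributions of perfect colorings of Hamming graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krotov expressed the weight enumerator of a perfect coloring of the Hamming graph $H(n,q)$ through its quotient matrix. He later did the same for triples of vertices when $q=2$. We prove a three-point formula for every $q$ that contains both results. For $q\ge3$, the quotient matrix determines the three-point enumerator modulo one explicit cubic form, and this cannot be improved. The rest is recovered from at most $\lfloor n/3\rfloor$ further coefficients. For every $q$ and any number of points, we classify the linear statistics determined by the quotient matrix, among those supported on tuples that agree in at least $p(q)\le q$ coordinates. We also solve a problem of Krotov on the correlation-immunity bound.

## 1. Introduction

### 1.1 Notation

The graph $H(n,q)$ has vertex set $V=\Omega^n$, where $|\Omega|=q\ge2$, and adjacency matrix $A$. A *line* is a set of $q$ vertices that differ in a single coordinate.

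A *perfect structure* with matrix $S$ is a row-valued function $f:V\to\mathbb R^\nu$ with $Af=fS$. If its set of values is the standard basis (the *colors*), then $f$ is a *perfect coloring* and $S$ is its *quotient matrix*. Put
$$K=((q-1)nI-S)/q,\qquad t^K=\exp(K\log t)\quad(t\ne0).$$

Fix $m\ge2$ and write a tuple $x=(x_1,\dots,x_m)\in V^m$ as an $m\times n$ array. The *kernel* of a column is the partition of $[m]=\{1,\dots,m\}$ given by equality of its entries. The *pattern* of $x$ is the multiset $\alpha$ of kernels of its nonconstant columns. The number of these columns is the *size* $|\alpha|$. Patterns of size at most $n$ index the orbits of $\operatorname{Aut}H(n,q)$ on $V^m$.

Take a variable $X_\pi$ for each partition $\pi$ of $[m]$ into at most $q$ blocks, writing $X_0$ for the one-block partition. For row-valued functions $f_1,\dots,f_m$, define
$$N_\alpha=\sum_{x\text{ of pattern }\alpha}f_1(x_1)\otimes\dots\otimes f_m(x_m),\qquad W(X)=\sum_\alpha N_\alpha X_0^{\,n-|\alpha|}X^\alpha .$$
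When all $f_j$ equal $f$, we write $N_\alpha(f)$ and $W_f$. For a coloring, the entries of $N_\alpha(f)$ count the tuples with a given pattern and given colors. For $m=3$, the same counts with $x_1$ fixed form the *interweight distribution* with respect to $x_1$.

For $m=3$, let $X_j$ ($j=1,2,3$) mark the columns whose $j$th entry differs from the other two, equal, entries. Let $X_4$ mark the columns with three distinct entries. For $q=2$, the variable $X_4$ does not occur in $W$. With $\{j,k,l\}=\{1,2,3\}$, put
$$\begin{aligned}
L_0&=X_0+(q-1)(X_1+X_2+X_3)+(q-1)(q-2)X_4,\\
L_j&=X_0+(q-1)X_j-X_k-X_l-(q-2)X_4,\\
L_4&=X_0-X_1-X_2-X_3+2X_4,\\
\Phi&=L_0L_4^2-L_1L_2L_3 .
\end{aligned}$$
The five forms $L_i$ are linearly independent. If $f_j$ is a perfect structure, let $K_j$ be its matrix $K$ acting on the $j$th tensor factor.

Let $M_i$ be the coefficient of $X_0^{n-i}X_4^i$ in $W$. For a coloring, $M_0$ records the sizes of the color classes, and $M_1$ counts the colored triangles of the graph.

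### 1.2 Known results

Krotov [10, Theorem 4] proved that for every perfect structure $f$ and vertex $v$,
$$\sum_x f(x)z^{d(v,x)}=f(v)\,(1-z)^{K}(1+(q-1)z)^{nI-K}.\tag{1}$$
For colorings, the coefficientwise form goes back to Martin [12]. Local and harmonic refinements are due to Hyun [8, 9] and Vasil'eva [17].

For $q=2$, Vasil'eva [16] proved that the interweight distribution of a perfect coloring depends only on $S$ and the color of the base vertex. Krotov [11, §§5, 7] found the formula
$$W_f=M_0\,L_0^{\,nI-\bar K}\prod_{j=1}^3L_j^{\,\bar K-K_j},\qquad \bar K=\tfrac12(K_1+K_2+K_3)\qquad(q=2).\tag{2}$$
An example in [10] shows that Vasil'eva's theorem fails in $H(4,3)$. I know of no earlier analogue of (2) for $q\ge3$, and of no earlier classification of the multipoint counts that $S$ determines.

### 1.3 New results

**Theorem 1.** Let $f_1,f_2,f_3$ be perfect structures on $H(n,q)$.

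(a) There is a one-variable polynomial $G$ with vector coefficients and $G(1)=M_0$ such that, whenever all $L_i\ne0$,
$$W(X)=G\!\left(\frac{L_1L_2L_3}{L_0L_4^2}\right)L_0^{\,n}\prod_{j=1}^3\left(\frac{L_4}{L_j}\right)^{K_j}.\tag{3}$$
In particular, on the cubic $\Phi=0$ the first factor equals $M_0$.

(b) Let $r$ be the maximum of $\min(n-k,\lfloor k/2\rfloor)$ over the eigenvalues $k\in\{0,\dots,n\}$ of $K_3$, or $0$ if there are none. Then $r\le n/3$, and
$$N_\alpha=\sum_{i=0}^rM_i\,P_{\alpha,i}(K_1,K_2,K_3)$$
for every $\alpha$, where the polynomials $P_{\alpha,i}$ depend only on $n$ and $q$.

Formulas (1) and (2) are special cases of (3); see Section 2.

Now let $m$ be arbitrary. A *statistic* is a complex function $\psi$ on the patterns of size at most $n$. It has *size at most $d$* if it vanishes on all patterns of size greater than $d$. It is *determined* if
$$\sum_\alpha\psi(\alpha)N_\alpha(f)=\sum_\alpha\psi(\alpha)N_\alpha(f')$$
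for all perfect colorings $f,f'$ of $H(n,q)$ with the same quotient matrix. We also view $\psi$ as the linear functional on forms of degree $n$ that sends $X_0^{n-|\alpha|}X^\alpha$ to $\psi(\alpha)$.

Let $T$ be a finite tree with a labeling $\lambda:[m]\to V(T)$ and edge lengths $\ell:E(T)\to\mathbb Z_{\ge0}$. Let $\psi_{T,\ell}(x)$ be the number of maps $y:V(T)\to V$ such that
$$y(\lambda(j))=x_j\quad(j\in[m]),\qquad d(y(u),y(u'))=\ell(uu')\quad(uu'\in E(T)).$$
This number depends only on the pattern of $x$. Linear combinations of the $\psi_{T,\ell}$ are called *tree statistics*.

A *split* is a partition into two blocks. Two splits are *compatible* if a block of one is disjoint from a block of the other. A pattern is *tree-like* if it consists of pairwise compatible splits.

Buneman's splits-equivalence theorem [1; 13, Theorem 3.1.4] says that for every set of pairwise compatible splits there is a labeled tree whose edges induce, by deletion, exactly these splits, each once. For a tree-like pattern $\alpha$, take such a tree and let the length of each edge be the multiplicity of its split in $\alpha$. Denote the resulting statistic by $Y_\alpha$.

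Put $p=2$ if $q=2$. Otherwise let $p$ be the least divisor of $q$ that is at least $3$, so that $p$ is $4$ or an odd prime.

**Theorem 2.** Let $m,q\ge2$ and $0\le d\le n-p$. The statistics $Y_\alpha$, with $\alpha$ tree-like and $|\alpha|\le d$, form a basis of the space of determined statistics of size at most $d$. Their values are given explicitly by Lemma 5.

In two cases we remove the size restriction.

**Theorem 3.** Let $n\ge1$.

(a) Let $m=3$ and $q\ge3$. A statistic is determined if and only if it vanishes on all multiples of $\Phi$. The determined statistics therefore form a space of dimension $\binom{n+4}4-\binom{n+1}4$.

(b) Let $m=4$ and $q=2$. A statistic is determined if and only if it vanishes on all multiples of the quartics $Q_1Q_2$, $Q_1Q_3$, $Q_2Q_3$ defined in Section 5.

(c) In both cases, the determined statistics are exactly the tree statistics.

(d) Let $m=3$, $q\ge3$ and $1\le i\le n/3$. No affine formula, even with coefficients depending on $S$, expresses $M_i$ through $M_0,\dots,M_{i-1}$ for all perfect colorings of $H(n,q)$.

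Part (d) shows that the bound $\lfloor n/3\rfloor$ in Theorem 1(b) is sharp.

The last result concerns the bound $c-a\le n/3$ of Fon-Der-Flaass [6], valid for quotient matrices $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ in $H(n,2)$ with $b\ne c$. Let $T^{r_1,r_2,r_3}_{111}$ be the coefficient of $X_1^{r_1}X_2^{r_2}X_3^{r_3}$ in the $(1,1,1)$ entry of the right side of (2). Here we set $X_0=1$ and use the formal class sizes $2^nc/(b+c)$ and $2^nb/(b+c)$.

Krotov checked by computer, for $n\le100$, that violating the bound forces some $T_{111}^{0,r_2,r_3}$ to be negative. He asked for a proof for all $n$ [11, §6 and Problem 3].

**Theorem 4.** Let $a,b,c,d$ be nonnegative integers with $a+b=c+d=n$ and $b>c>0$. Suppose that $(b+c)/\gcd(b,c)$ divides $2^n$ and that $c-a>n/3$. Then $T^{0,r_2,r_3}_{111}<0$ for some $r_2,r_3$ with $r_2+r_3\in\{n-1,n\}$.

**Related ideas.** The link between tree counts and equitable partitions is known when the graph is allowed to vary [3, 4]. Here the graph is fixed, so the converse direction needs colorings of $H(n,q)$ itself. Our question parallels the study of constant configurations in Steiner triple systems [7]. The Fourier parametrization of trees in Section 5 comes from phylogenetics [5, 14]. In that setting $\Phi$ is the Jukes–Cantor invariant of the three-leaf tree, and the quadrics are those of Cavender and Felsenstein [2]. For the algebra of invariant triples in $H(n,q)$, see also [15].

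## 2. Proof of Theorem 1

Take $\Omega=\mathbb Z_q$ and $\omega=e^{2\pi i/q}$. The variable attached to a column $a=(a_1,a_2,a_3)$ equals
$$X(a)=L_4\,[a_1=a_2=a_3]+\sum_{j=1}^3(X_j-X_4)[a_k=a_l]+X_4 .$$
We have $L_j=L_4+q(X_j-X_4)$ and $L_0=L_4+q\sum_{j=1}^3(X_j-X_4)+q^2X_4$. Hence, for $b\in\mathbb Z_q^3$, the sum $q^{-1}\sum_aX(a)\omega^{a\cdot b}$ vanishes unless $b_1+b_2+b_3=0$. In that case it equals

- $L_0$ if $b=0$;
- $L_j$ if $b_j$ is the only zero entry of $b$;
- $L_4$ if $b$ has no zero entry.

Write $f_j(x)=\sum_{u\in\mathbb Z_q^n}\omega^{u\cdot x}\hat f_j(u)$. The character indexed by $u$ is an eigenvector of $A$ with eigenvalue $(q-1)n-q\operatorname{wt}(u)$. So for $\mathbf u=(u_1,u_2,u_3)$, the vector
$$F(\mathbf u)=q^n\,\hat f_1(u_1)\otimes\hat f_2(u_2)\otimes\hat f_3(u_3)$$
satisfies $F(\mathbf u)K_j=k_jF(\mathbf u)$, where $k_j=\operatorname{wt}(u_j)$.

Suppose $u_1+u_2+u_3=0$, and let $w=w(\mathbf u)$ be the size of the union of the three supports. There are $n-w$ coordinates of the first kind above. For each $j$ there are $w-k_j$ of the second kind. The remaining $k_1+k_2+k_3-2w$ are of the third kind. Therefore
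$$W=\sum_{u_1+u_2+u_3=0}F(\mathbf u)\,L_0^{\,n-w}L_4^{\,k_1+k_2+k_3-2w}\prod_{j=1}^3L_j^{\,w-k_j}.\tag{4}$$
The monomial in (4) equals $R^wZ_{\mathbf k}$, where
$$R=\frac{L_1L_2L_3}{L_0L_4^2},\qquad Z_{\mathbf k}=L_0^n\prod_{j=1}^3(L_4/L_j)^{k_j}.$$
This proves (3) with $G(t)=\sum F(\mathbf u)t^{w(\mathbf u)}$. At $X=(1,0,0,0,0)$ all $L_i$ equal $1$, so $G(1)=M_0$. This proves (a).

For (b), let $\Lambda_0,\dots,\Lambda_n$ be the Lagrange interpolation polynomials for the nodes $0,\dots,n$. Put $E_{\mathbf k}=\prod_j\Lambda_{k_j}(K_j)$. Multiplication by $E_{\mathbf k}$ selects the terms of (4) with weights $\mathbf k=(k_1,k_2,k_3)$. Thus $W=\sum_{\mathbf k}WE_{\mathbf k}$, and for some vectors $G_{\mathbf k,w}$,
$$WE_{\mathbf k}=\sum_{w=w_0}^{w_0+s}G_{\mathbf k,w}\,R^wZ_{\mathbf k},\tag{5}$$
where
$$w_0=\max_jk_j,\qquad w_0+s=\min\left(n,\left\lfloor\tfrac{k_1+k_2+k_3}2\right\rfloor\right).$$
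The sum is empty if $s<0$. Since $w_0\ge k_3$ and $2w_0\ge k_1+k_2$, we have
$$s\le\min(n-k_3,\lfloor k_3/2\rfloor)\le n/3 .$$
Moreover, $WE_{\mathbf k}=0$ unless $k_3$ is an eigenvalue of $K_3$. So only triples $\mathbf k$ with $0\le s\le r$ contribute.

Now put $X=(1,0,0,0,z)$. The left side of (5) becomes $\sum_iM_iE_{\mathbf k}z^i$. Also $Z_{\mathbf k}=1+O(z)$ and
$$R=\frac{(1-(q-2)z)^3}{(1+(q-1)(q-2)z)(1+2z)^2}=1-q^2z+O(z^2).$$
The $s+1$ series $R^wZ_{\mathbf k}$ in (5) span the same space as the series $(R-1)^iR^{w_0}Z_{\mathbf k}$ with $0\le i\le s$. The $i$th of these has order exactly $i$ at $z=0$. So the series in (5) are linearly independent modulo $z^{s+1}$.

Consequently each $G_{\mathbf k,w}$ is a linear combination of $M_0E_{\mathbf k},\dots,M_sE_{\mathbf k}$, with scalar coefficients depending only on $n,q,\mathbf k,w$. Substituting into (5) and summing over $\mathbf k$ proves (b). ∎

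**Recovering (1).** The *singleton coloring* gives each vertex its own color, and its quotient matrix is $A$. Let $f_1=f$, let $f_2$ be the singleton coloring, and let $f_3\equiv1$. At $X=(1,z,0,0,0)$ we have $L_0=L_1=1+(q-1)z$ and $L_2=L_3=L_4=1-z$. Hence $\Phi=0$, and the component of (3) at the color $v$ of $f_2$ is (1).

**Recovering (2).** For $q=2$, none of $W,L_0,L_1,L_2,L_3$ involves $X_4$. Choosing $X_4$ so that $L_4=(L_1L_2L_3/L_0)^{1/2}$ turns (3) into (2).

**Example.** Let $C$ be a $1$-perfect code in $H(q+1,q)$. This includes the putative code in $H(11,10)$ considered in [10]. Let $f_1$ be the singleton coloring, and let $f_2=f_3=f$ be the $2$-coloring defined by $C$. The eigenvalues of $K_3$ are $0$ and $q$, so $r=1$.

Every triangle lies in a line, and a line contains at most one codeword. A non-codeword lies on exactly one line that meets $C$. So the $v$-components of $M_0$ and $M_1$ have the form $f(v)B$, with $B$ depending only on $q$. Since $Af=fS$, polynomials in $K_1,K_2,K_3$ preserve this form. By Theorem 1(b), the whole interweight distribution of $C$ with respect to $v$ depends only on $q$ and on whether $v\in C$.

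## 3. Tree statistics

Let $\Pi_\ell(S)$ be the coefficient of $z^\ell$ in $(1-z)^K(1+(q-1)z)^{nI-K}$. By (1), in a perfect coloring each vertex of color $c$ has $\Pi_\ell(S)_{cc'}$ vertices of color $c'$ at distance $\ell$.

**Lemma 5.** Consider a perfect coloring with quotient matrix $S$, colors $c_1,\dots,c_m$, and a vertex $v$ of color $c_1$. The sum of $\psi_{T,\ell}(x)$ over the tuples $x$ with these colors and with $x_1=v$ equals
$$\sum_\kappa\ \prod_{(u,u')\in E(T)}\Pi_{\ell(uu')}(S)_{\kappa(u)\kappa(u')}.$$
Here the edges are directed away from $\lambda(1)$, and $\kappa$ runs over the assignments of colors to $V(T)$ with $\kappa(\lambda(j))=c_j$ for all $j$. In particular, every tree statistic is determined.

*Proof.* Group the maps $y$ by the colors $\kappa$ that they induce on $T$. Build $y$ outward from $\lambda(1)$. Each edge contributes the stated number of choices.

Summing over $v$ multiplies the result by the size $n_{c_1}$ of the color class. The class sizes are determined by $S$, because $n_cS_{cc'}=n_{c'}S_{c'c}$, the graph is connected, and $\sum_cn_c=q^n$. ∎

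**Lemma 6.** Let $\alpha$ be tree-like. Then $Y_\alpha(\alpha)=1$, and $Y_\alpha(\beta)=0$ whenever $\beta\ne\alpha$ and $|\beta|\ge|\alpha|$.

*Proof.* Let $x$ have pattern $\beta$, and let $y$ be a map counted by $Y_\alpha(x)$. Let $E_i$ be the set of edges along which the $i$th coordinate of $y$ changes. Then $\sum_i|E_i|=|\alpha|$, and $E_i\neq\emptyset$ for each nonconstant column $i$. Hence $|\beta|\le|\alpha|$.

If equality holds, then $E_i$ is empty for every constant column. For every other column, $E_i$ is a single edge, and the split of that edge is the kernel of the column. Thus $\beta=\alpha$. When $\beta=\alpha$, these conditions define exactly one map $y$, because distinct edges induce distinct splits. ∎

## 4. Proof of Theorem 2

Let $J_n$ be the complex span of all entries of all differences $W_f-W_{f'}$, where $f$ and $f'$ are perfect colorings of $H(n,q)$ with the same quotient matrix. A statistic is determined exactly when it vanishes on $J_n$. The *size* of a monomial is its degree in the variables other than $X_0$.

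**Lemma 7.** If $D\in J_k$ and $\mu$ is a monomial of degree $n-k$, then $D\mu\in J_n$.

*Proof.* Let $f$ and $g$ be perfect colorings of $H(k,q)$ and $H(n-k,q)$, with matrices $S$ and $S'$. The product coloring $(x,y)\mapsto f(x)\otimes g(y)$ is perfect, with matrix $S\otimes I+I\otimes S'$. The entries of its enumerator are the products of an entry of $W_f$ with an entry of $W_g$. If $g$ is the singleton coloring, every monomial of degree $n-k$ is an entry of $W_g$. ∎

### 4.1 Pairs of colorings with the same matrix

We use linear colorings whose quotient matrices have nonlinear symmetries.

Let $\mathbb F$ be a finite field whose order divides $q$. Identify $\Omega$ with $\mathbb F\times\Gamma$, where $\Gamma$ is an abelian group. Let $v_1,\dots,v_k$ span an $\mathbb F$-space $U$. Color $H(k,q)$ with the elements of $U\times\Gamma$ by
$$f\big((a_1,g_1),\dots,(a_k,g_k)\big)=\Big(\sum_i a_iv_i,\ \sum_i g_i\Big).$$
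The line in direction $i$ through a vertex of color $(u,g)$ carries the colors $(u+av_i,g')$, where $(a,g')$ runs over $\mathbb F\times\Gamma$. So $f$ is perfect, and
$$(S+kI)_{(u,g),(u',g')}=B(u,u'):=\#\{(i,a):u'-u=av_i\}.$$

Let $\theta$ be a permutation of $U$ that preserves $B$, acting on the first component of each color. Then $f'=\theta^{-1}\circ f$ is a perfect coloring with the same quotient matrix. Write $W_f[c]$ for the entry of $W_f$ at a color tuple $c$. We obtain
$$W_f[c]-W_f[\theta c]\in J_k.\tag{6}$$

We use two instances.

- **(H)** For $q\ge3$, take $\mathbb F=\mathbb F_p$, $U=\mathbb F^2$ and $k=p+1$. Choose one nonzero vector $v_i$ from each one-dimensional subspace. Then $B(u,u')=1$ for all $u\ne u'$, so every permutation $\theta$ preserves $B$.
- **(E)** For even $q$, take $\mathbb F=\mathbb F_2$, $U=\mathbb F^3$ and $k=4$. Let the $v_i$ be the four vectors of odd weight. For $u\ne u'$, the value $B(u,u')$ is $1$ if their weights have different parity, and $0$ otherwise. So every parity-preserving $\theta$ preserves $B$.

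Call the $U$-component of $f(x)$ the *syndrome* of $x$. The syndromes on a line are collinear in $U$. On a rectangle, obtained by choosing two values in each of two coordinates, the two pairs of opposite corners have the same syndrome sum.

**Lemma 8.** Let $\pi$ have $b$ blocks, where $3\le b\le q$. Then $J_{p+1}$ contains a form
$$\sum_{\pi'\text{ refines }\pi}\gamma_{\pi'}X_0^{\,p}X_{\pi'}+(\text{terms of size}\ge2),\qquad\gamma_\pi>0 .$$

*Proof.* Use (H). The line in direction $1$ through the zero vertex carries each of the $q$ colors in $\mathbb Fv_1\times\Gamma$ once. Choose $b$ distinct colors among these, three of which have distinct syndromes. This is possible because $p\ge3$. Assign the chosen colors to the blocks of $\pi$, and let $c_j$ be the color of the block containing $j$. Choose $\theta$ to send the three distinct syndromes to three noncollinear points.

A tuple with colors $\theta c$ does not lie on a line. So $W_f[\theta c]$ has no terms of size at most $1$.

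In a tuple with colors $c$, indices from different blocks of $\pi$ give different vertices. So $W_f[c]$ has no term of size $0$, and its terms of size $1$ correspond to refinements of $\pi$. The partition $\pi$ itself occurs on the chosen line. Now apply (6). ∎

**Lemma 9.** Let $\sigma$ and $\tau$ be incompatible splits. Put $k=4$ for even $q$ and $k=p+1$ for odd $q$. Then $J_k$ contains a form
$$\gamma X_0^{\,k-2}X_\sigma X_\tau+D',\qquad\gamma>0,$$
where each monomial of $D'$ either has size at least $3$, or has size $2$ and involves a partition with at least three blocks.

*Proof.* Let $\sigma=\{\sigma_0,\sigma_1\}$ and $\tau=\{\tau_0,\tau_1\}$. All four sets $B_{st}=\sigma_s\cap\tau_t$ are nonempty. For $j\in B_{st}$, put $c_j=(sv_1+tv_2,\,0)$.

For odd $q$, use (H) and put $v^*=-v_1$. For even $q$, use (E) and put $v^*=v_1+v_3$. In both cases, let $\theta$ be the transposition of $v_1+v_2$ and $v^*$. It preserves $B$ and fixes $0,v_1,v_2$. The syndromes of $c$ and $\theta c$ are, respectively,
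$$\{0,v_1,v_2,v_1+v_2\}\qquad\text{and}\qquad\{0,v_1,v_2,v^*\}.$$
Neither set is collinear. So neither $W_f[c]$ nor $W_f[\theta c]$ has a term of size at most $1$.

Consider a tuple with colors $c$ or $\theta c$ whose pattern consists of two splits. It lies in a rectangle. Since it has four distinct colors, the four sets $B_{st}$ occupy the four corners.

For $\theta c$ this is impossible, because its four syndromes cannot be divided into two pairs with equal sums. In (H), only one of them lies outside $\mathbb Fv_1$. In (E), their total is $v_2+v_3\ne0$.

For $c$, the corners $B_{00}$ and $B_{11}$ must be opposite. In (H), the other two pairings would give $2v_1=0$ or $2v_2=0$. In (E), the syndromes $0$ and $v_1+v_2$ are distinct and have the same parity, so they cannot occur at adjacent vertices. Hence the pattern is $\{\sigma,\tau\}$.

This pattern does occur with colors $c$: take $x_j=((s,0),(t,0),0,\dots,0)$ for $j\in B_{st}$. Now apply (6). ∎

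### 4.2 Completing the proof

Let $\psi$ be a determined statistic of size at most $d$, where $d\le n-p$. We claim that $\psi(\beta)=0$ for every pattern $\beta$ of size exactly $d$ that is not tree-like. We write multiset union as addition.

*Case 1: $\beta=\pi+\delta$, where $\pi$ has at least three blocks.* Multiply the form of Lemma 8 by $X^\delta X_0^{\,n-p-d}$. The product lies in $J_n$ by Lemma 7. Since $\psi$ vanishes on $J_n$ and on all monomials of size greater than $d$,
$$\sum_{\pi'\text{ refines }\pi}\gamma_{\pi'}\,\psi(\pi'+\delta)=0 .$$
Downward induction on the number of blocks of $\pi$, with $\delta$ fixed, gives $\psi(\pi+\delta)=0$.

*Case 2: $\beta=\sigma+\tau+\delta$, where $\sigma$ and $\tau$ are incompatible splits.* Multiply the form of Lemma 9 by $X^\delta X_0^{\,n-k-d+2}$. The exponent is nonnegative because $k\le p+2$. Again the product lies in $J_n$. Every term coming from $D'$ either has size greater than $d$ or is covered by Case 1. Hence $\gamma\psi(\beta)=0$, which proves the claim.

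By the claim and Lemma 6, the statistic
$$\psi-\sum_{\alpha\text{ tree-like},\ |\alpha|=d}\psi(\alpha)Y_\alpha$$
has size at most $d-1$, and is zero if $d=0$. It is determined, by Lemma 5. Induction on $d$ shows that the $Y_\alpha$ span the required space. They are linearly independent by Lemma 6. ∎

**Corollary 10.** For a tree-like pattern $\alpha$, the count $N_\alpha(f)$ can be computed from $S$ and the counts of smaller patterns that are not tree-like. No nonzero statistic supported on non-tree-like patterns of size at most $n-p$ is determined.

*Proof.* The first statement follows from Lemmas 5 and 6 by induction on $|\alpha|$. By Lemma 6, a nonzero combination of the $Y_\alpha$ is nonzero at some tree-like pattern. Theorem 2 then gives the second statement. ∎

## 5. Proof of Theorem 3

Let $I_n$ be the space of forms of degree $n$ on which all tree statistics vanish. Lemma 5 gives $J_n\subseteq I_n$. We show that both spaces equal the degree-$n$ part of the stated ideal. Taking annihilators then gives (a), (b) and (c).

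Fix a labeled tree $T$ and attach a variable $z_e$ to each edge. For a column $a$ with kernel $\pi$, put
$$X^T_\pi(z)=\sum_{\substack{\eta:V(T)\to\Omega\\ \eta(\lambda(j))=a_j\ \forall j}}\ \ \prod_{\substack{e=uu'\\ \eta(u)\ne\eta(u')}}z_e .$$
The generating function of the maps $y$ factors over the $n$ coordinates. Hence, for every form $P$ of degree $n$,
$$\sum_\ell\psi_{T,\ell}(P)\prod_ez_e^{\ell(e)}=P(X^T(z)).$$
So every $P\in I_n$ vanishes at all the points $X^T(z)$.

The $q\times q$ matrix with $1$ on the diagonal and $z_e$ elsewhere has eigenvalue $1+(q-1)z_e$ on the trivial character, and $1-z_e$ on the other characters. Put $t_e=(1-z_e)/(1+(q-1)z_e)$. This ratio takes every complex value but one.

### 5.1 Three points, $q\ge3$

Let $T$ be the star with leaves $1,2,3$. The Fourier description of the $L_i$ in Section 2 shows that at $X^T(z)$,
$$(L_0:L_1:L_2:L_3:L_4)=(1:t_2t_3:t_1t_3:t_1t_2:t_1t_2t_3).$$
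Every point of the cubic $\Phi=0$ with all $L_i\neq0$ has this form, with $t_j=L_4/L_j$. The form $\Phi$ is irreducible, because it is linear in $L_0$ with coprime coefficients. So the points $X^T(z)$ are dense in the projective cubic, and $I_n\subseteq(\Phi)$.

It now suffices to show that $J_3\ne0$. Then $J_3=\mathbb C\Phi$, and Lemma 7 gives $(\Phi)_n\subseteq J_n$ for all $n$.

Let $s=p$ if $p$ is odd, and $s=2$ if $p=4$. Put $\rho=(s-1)/(2s)$. Then $0<\rho<\frac12$ and $q\rho$ is an integer. For $y\in\mathbb Z_q$, let $\langle y\rangle\in\{0,\dots,s-1\}$ be its residue modulo $s$. Define two $\{0,1\}$-valued functions on $\mathbb Z_q^3$:
$$h(a)=\frac{\langle a_1-a_2\rangle+\langle a_2-a_3\rangle-\langle a_1-a_3\rangle}{s},\qquad h'(a)=\big[a_1-a_2\in\{0,\dots,q\rho-1\}\big].$$
With $\phi(y)=\langle y\rangle/s-\rho$, we have
$$h(a)-\rho=\phi(a_1-a_2)+\phi(a_2-a_3)-\phi(a_1-a_3).$$
The values of $\phi$ are distributed symmetrically about $0$.

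A mean-zero function of $a_i-a_j$ is an eigenfunction of $H(3,q)$ with eigenvalue $q-3$. So both $h$ and $h'$ satisfy
$$Ag=(q-3)(g-\rho)+3(q-1)\rho .$$
They therefore define perfect $2$-colorings with the same quotient matrix.

For a line, let $\xi$ be the number of its vertices where the function equals $1$. Summed over all lines, $\sum\xi$ and $\sum\xi(\xi-1)$ depend only on the quotient matrix. We compare the third moments.

- For $h$, we have $\xi-q\rho=\pm q\phi(y)$, where $y$ is equidistributed over the lines of each direction. So $\sum(\xi-q\rho)^3=0$.
- For $h'$, we have $\xi=q\rho$ on the lines of the first two directions. In the third direction, $\xi=q$ on a fraction $\rho$ of the lines and $\xi=0$ on the rest. So $\sum(\xi-q\rho)^3=q^5\rho(1-\rho)(1-2\rho)\ne0$.

Hence the numbers $\sum\xi(\xi-1)(\xi-2)$ of ordered triangles in the two supports differ. Thus $J_3\ne0$.

### 5.2 Four points, $q=2$

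For each subset $w\subseteq[4]$ of even size, put
$$L_w=\tfrac12\sum_{a\in\{0,1\}^4}(-1)^{\sum_{j\in w}a_j}X_{\ker a}.$$
These are eight independent linear forms in the eight variables. Define
$$P_0=L_\emptyset L_{1234},\quad P_1=L_{12}L_{34},\quad P_2=L_{13}L_{24},\quad P_3=L_{14}L_{23},$$
$$Q_j=P_0+P_j-P_k-P_l\qquad(\{j,k,l\}=\{1,2,3\}).$$

Let $T$ have leaves $1,2$ attached to one end of an inner edge, and leaves $3,4$ attached to the other end. Number the inner edge $5$. At $X^T(z)$,
$$L_w/L_\emptyset=t_5^{\,|w\cap\{1,2\}|\bmod2}\prod_{j\in w}t_j .$$
These points lie on the variety of the ideal $(P_0-P_1,\,P_2-P_3)=(Q_2,Q_3)$. This ideal is generated by two irreducible quadrics in disjoint sets of variables. It is therefore prime, and its variety has dimension $6$.

At a general point, the ratios $L_w/L_\emptyset$ determine $t_1,\dots,t_5$ up to finitely many choices. For example, $t_1^2=L_{12}L_{13}/(L_\emptyset L_{23})$. So the cone over the points $X^T(z)$ also has dimension $6$, and $I_n\subseteq(Q_2,Q_3)$. By symmetry, $I_n$ also lies in the prime ideals $(Q_1,Q_3)$ and $(Q_1,Q_2)$.

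Write $P\in I_n$ as $uQ_2+vQ_3$. The $Q_j$ are linearly independent, so $Q_2\notin(Q_1,Q_3)$. Primality gives $u\in(Q_1,Q_3)$. Similarly $v\in(Q_1,Q_2)$. Hence
$$I_n\subseteq(Q_1Q_2,\ Q_1Q_3,\ Q_2Q_3).$$

The splits $12|34$, $13|24$ and $14|23$ are pairwise incompatible. Applied to the three pairs, Lemma 9 gives three elements of $J_4$. Their parts of size $2$ are distinct monomials, so they are linearly independent. Hence $J_4$ is the span of the three quartics, and Lemma 7 gives the reverse inclusion in every degree.

### 5.3 Proof of (d)

Consider the $2^i$ product colorings $g_1\otimes\dots\otimes g_i\otimes\mathbf 1$. Here each $g_j$ is the $2$-coloring defined by $h$ or by $h'$, and $\mathbf 1$ is the one-color coloring of $H(n-3i,q)$. All of them have the same quotient matrix.

Sum their enumerators, with a sign $-1$ for each factor $h'$. Every entry of the result is a scalar multiple of $\Phi^iL_0^{\,n-3i}$, and some entry is nonzero. At $X=(1,0,0,0,z)$, this form equals $q^{2i}z^i+O(z^{i+1})$.

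So the signed sums of $M_0,\dots,M_{i-1}$ vanish, as does the sum of the signs, while the signed sum of $M_i$ does not. This rules out an affine formula. ∎

**Corollary 11.** The quotient matrix and the color of the base vertex determine the interweight distribution of every perfect coloring of $H(n,q)$ if and only if $q=2$ or $n\le2$.

*Proof.* The case $q=2$ is the theorem of [16]. For $q\ge3$ and $n\le2$, Theorem 3 shows that every three-point statistic is a tree statistic, so Lemma 5 applies. For $q,n\ge3$, Section 5.3 with $i=1$ gives two $2$-colorings with the same matrix and different triangle counts. ∎

## 6. Proof of Theorem 4

The number $(b+c)/\gcd(b,c)$ is a power of $2$ and is at least $3$. So $b+c=4h$ for an integer $h\ge1$, and $b-c\ge2$. Since $c-a=4h-n$, the hypothesis $c-a>n/3$ says that $e:=3h-n\ge1$. Put $\rho=c/(b+c)<\frac12$. Then
$$1-2\rho\ge\frac1{2h},\qquad n\ge b\ge2h+1,\qquad a=n-b\le h-2 .$$

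Write $(1,0)^{\mathsf T}=\rho(1,1)^{\mathsf T}+g$, where $g=(1-\rho,-\rho)^{\mathsf T}$. The vectors $(1,1)^{\mathsf T}$ and $g$ are eigenvectors of $K$ with eigenvalues $0$ and $2h$. With respect to the weights $(\rho,1-\rho)$, the first three moments of $g$ are $0$, $\rho(1-\rho)$ and $\rho(1-\rho)(1-2\rho)$.

Hence the $(1,1,1)$ entry of the right side of (2), divided by $2^n\rho$, equals
$$\rho^2L_0^n+\rho(1-\rho)L_0^{\,n-2h}\big(L_1^{2h}+L_2^{2h}+L_3^{2h}\big)+(1-\rho)(1-2\rho)L_0^{-e}(L_1L_2L_3)^h .$$
Substituting $X_0=1$, $X_1=0$ and $X_2=X_3=z/2$ gives
$$\rho^2(1+z)^n+\rho(1-\rho)(1+z)^{n-2h}\big((1-z)^{2h}+2\big)+(1-\rho)(1-2\rho)\frac{(1-z)^h}{(1+z)^e}.\tag{7}$$

Let $r$ be the odd number in $\{n-1,n\}$. The coefficient of $z^r$ in (7) is a positive multiple of $\sum_{r_2+r_3=r}T_{111}^{0,r_2,r_3}$. It suffices to show that this coefficient is negative.

If $r=n$, the first two terms of (7) contribute $\rho^2+\rho(1-\rho)=\rho$. If $r=n-1$, they contribute
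$$\rho^2n+\rho(1-\rho)(n-4h)=\rho(n-b)=\rho a .$$
Since $r$ is odd and $r\ge h$,
$$[z^r]\frac{(1-z)^h}{(1+z)^e}=-\sum_{j=0}^h\binom hj\binom{r-j+e-1}{e-1}\le-2^h .$$
The coefficient of $z^r$ in (7) is therefore at most
$$\rho\max(1,h-2)-(1-\rho)\,\frac{2^{h-1}}h .$$
We have $2^{h-1}\ge h\max(1,h-2)$ for all $h\ge1$. This is checked directly for $h\le4$, and from $h=4$ on the right side less than doubles at each step. Since $\rho<1-\rho$, the coefficient is negative. ∎

## 7. What remains open

The basis statement of Theorem 2 needs some restriction on $d$. By Theorem 3, every three-point statistic on $H(2,q)$ and every four-point statistic on $H(3,2)$ is determined. So the statement can fail for $d=n-1$, and the range $d\le n-2$ is best possible for $q=2$. I do not know the best range for $q\ge3$.

For $m\ge4$, apart from $(m,q)=(4,2)$, I have not decided whether every determined statistic of unrestricted size is a tree statistic.
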